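\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\BO}{\mathrm{BO}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\Div}{div}

\title{Incompressible hypersurfaces and nonnegative scalar curvature:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a manifold of dimension $6$ or $7$ containing a closed two-sided
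incompressible hypersurface $Y$ that carries no metric of positive scalar
curvature. Cecchini, R\"ade and Zeidler proved that, if the universal covers of
$M$ and $Y$ are both spin or both non-spin, then every complete metric of
nonnegative scalar curvature on $M$ is covered by a Ricci flat cylinder. We give
a short proof of this theorem. It uses one $\mu$-bubble, with an explicit
potential and with an eigenfunction on a compact domain as weight. Neither band
width comparison nor Kazdan's deformation theorem is needed.
\end{abstract}

\section{Introduction}

The following problem on metrics of \emph{positive scalar curvature} (\emph{psc})
goes back to Rosenberg and Stolz \cite[Section~7]{RS}.

\begin{conj}\label{conj}
If a closed manifold $Y$ with $\dim Y\neq4$ carries no psc metric, then no
complete metric on $Y\times\R$ is psc.
\end{conj}

Gromov \cite[\S11.6]{Gro18} asked whether the product can be replaced by any
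manifold $M$ in which $Y$ is two-sided and \emph{incompressible}, meaning that
$\pi_1Y\to\pi_1M$ is injective. Dirac operator methods require an index
obstruction on $Y$. Using Gromov's $\mu$-bubbles instead, Cecchini, R\"ade and
Zeidler obtained the answer below, which contains Conjecture~\ref{conj} for
$\dim Y\in\{5,6\}$. A connected manifold is called \emph{almost spin} if its
universal cover is spin, and \emph{totally non-spin} otherwise.

\begin{thm}[{\cite[Theorem~1.5]{CRZ}}]\label{main}
Let $M$ be a connected manifold without boundary of dimension $n\in\{6,7\}$. Let
$Y\subset M$ be a closed connected two-sided incompressible hypersurface that
carries no psc metric. Assume that
\begin{center}
\textup{(a)} $M$ is almost spin, \qquad or \qquad \textup{(b)} $Y$ is totally non-spin.
\end{center}
Then for every complete metric $g$ on $M$ with $\scal_g\geq0$, some connected
Riemannian covering of $(M,g)$ is isometric to $(N\times\R,g_N+dx^2)$ with
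$(N,g_N)$ closed and Ricci flat. In particular, $M$ carries no complete psc metric.
\end{thm}

In \cite{CRZ} the manifold $M$ is assumed orientable; we will not use this. The
alternative (a) or (b) cannot be omitted \cite[Example~1.6]{CRZ}.

The proof in \cite{CRZ} has a topological part, which shows that a covering of
$M$ contains no separating psc hypersurface, and an analytic part, which
produces such a hypersurface unless $g$ is Ricci flat. The analytic part first
invokes Kazdan's theorem \cite{Kaz} to replace $g$ by a complete psc metric. It
then applies a comparison principle for partitioned bands, proved by gluing the
potentials of several warped product models and matching their mean curvatures.

The purpose of this article is to remove both of these analytic steps. If $g$ is
not Ricci flat, a compactly supported perturbation makes the lowest Neumann
eigenvalue $\lambda$ of $-4\Delta+\scal$ positive on a compact domain around $Y$.
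We then take the potential
\[
  h=\frac{\sigma}{L-r},
\]
where $\sigma$ is a smoothed sign function for the two sides of $Y$, the function
$r$ is proper with small gradient, and $L$ is so large that $2|dh|<\lambda$ near
$Y$. Only after this do we solve an eigenvalue problem on a compact domain
containing $\{r\le L\}$, and we use the solution to weight the $\mu$-bubble. The
point is that a weight, unlike a conformal factor, does not change distances. It
may therefore be chosen last, and \emph{no estimate for it is required}. We never
solve an equation on a non-compact manifold, and we never construct a complete psc
metric. Apart from textbook material, we rely on three results, all of which are
also used in \cite{CRZ}: the regularity of $\mu$-bubbles, the psc bordism theorem,
and the Cheeger--Gromoll splitting theorem.

The individual devices are known; our contribution is this way of combining them.
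The $\mu$-bubbles are due to Gromov \cite{Gro23}, and weighted ones appear in
\cite{CL}. Using eigenfunctions as weights goes back to \cite{FCS} and underlies
Gromov's stabilized scalar curvature \cite{Gro23}; see \cite{Zhu23,SWWZ} for the
non-compact case. We phrase this in terms of Perelman's weighted scalar curvature
\cite{Per}, for which the stability computation is standard, compare
\cite[\S2.2]{BZ}. Potentials that vary slowly on a given compact set and blow up
far from it occur in \cite{CL,Zhu23,CLSZ,Chen}. The perturbation in the direction
of the Ricci tensor is Bourguignon's, and its use with Neumann eigenvalues is
Kazdan's \cite{Kaz}. The topological part is a condensed form of the one in
\cite{CRZ}. We also mention the recent result \cite[Proposition~1.11]{Chen},
which turns a complete psc metric into psc metrics with minimal boundary on
compact domains and so makes classical minimal hypersurfaces available. It starts
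from $\scal>0$ and uses a calibration theorem in addition to $\mu$-bubbles.

Section~\ref{sec:cuts} fixes our language for separating hypersurfaces. In
Section~\ref{sec:principle} we state the analytic result, and in
Section~\ref{sec:obstruction} we combine it with bordism theory to obtain
Theorem~\ref{main}. The $\mu$-bubble argument is carried out in
Section~\ref{sec:proof}.

\section{Cuts}\label{sec:cuts}

Let $M$ be a connected manifold without boundary. By a \emph{domain} we mean a
compact connected smooth submanifold of codimension zero. Every compact subset of
$M$ lies in the interior of a domain. We count the empty manifold as psc.

\begin{defi}
A \emph{cut} of $M$ is a closed subset $\Omega\subset M$ which is a smooth
submanifold of codimension zero with compact boundary. We allow $\Omega=\emptyset$
and $\Omega=M$. Two cuts are \emph{equivalent} if they agree outside a compact
set. A cut is \emph{obstructed} if no cut equivalent to it has a boundary that
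carries a psc metric.
\end{defi}

An obstructed cut is equivalent neither to $\emptyset$ nor to $M$. Hence neither
the cut nor its complement is relatively compact, and $M$ has at least two ends.

\section{The spectral separation principle}\label{sec:principle}

For a domain $D$ in a Riemannian manifold $(M,g)$, let
\[
  \lambda(D,g)=\inf_{0\neq\varphi\in C^\infty(D)}
  \frac{\int_D\bigl(4|\nabla\varphi|^2+\scal_g\,\varphi^2\bigr)}{\int_D\varphi^2}
\]
be the lowest Neumann eigenvalue of $-4\Delta+\scal_g$. The next theorem, proved
in Section~\ref{sec:proof}, allows the scalar curvature to change sign in $D$.

\begin{thm}\label{principle}
Let $(M,g)$ be complete, connected and non-compact, of dimension $4\le n\le7$.
Let $\Omega_0$ be a cut and $D$ a domain whose interior contains
$\partial\Omega_0$. If $\lambda(D,g)>0$ and $\scal_g\ge0$ on $M\setminus D$, then
$\Omega_0$ is not obstructed.
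\end{thm}

\begin{cor}\label{flat}
Let $M$ be a connected manifold of dimension $4\le n\le7$ with an obstructed cut
$\Omega_0$. Then every complete metric $g$ on $M$ with $\scal_g\ge0$ is Ricci flat.
\end{cor}

\begin{proof}
Let $p\in M$, and choose a domain $D$ whose interior contains $p$ and
$\partial\Omega_0$. If $\scal_g(p)>0$, then $\lambda(D,g)>0$, since otherwise a
first eigenfunction would be constant and $\scal_g$ would vanish on $D$. This
contradicts Theorem~\ref{principle}. Thus $\scal_g\equiv0$.

Now suppose that $\Ric_g(p)\neq0$. Take a smooth function $\chi\ge0$, supported
in the interior of $D$, with $\chi(p)>0$. For small $t>0$, the metric
$g_t=g-t\chi\Ric_g$ is complete and equals $g$ outside $D$. We have
$\scal_{g_t}=O(t)$ uniformly on $D$, and the first variation formula for the total
scalar curvature gives
\[
  \int_D\scal_{g_t}\,d\mathrm{vol}_{g_t}=t\int_D\chi|\Ric_g|^2\,d\mathrm{vol}_g+O(t^2).
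\]
Write $\varphi\in C^\infty(D)$ as $c+\varphi_0$, where $c$ is constant and
$\varphi_0$ has mean zero for $g_t$. The Poincar\'e inequality on $D$ holds
uniformly for small $t$. So there are $\alpha,\beta,\gamma>0$, independent of $t$
and $\varphi$, such that with respect to $g_t$
\[
  \int_D\bigl(4|\nabla\varphi|^2+\scal_{g_t}\varphi^2\bigr)
  \ge \alpha t\,c^2-2\beta t\,|c|\,\|\varphi_0\|_{L^2}
      +(\gamma-\beta t)\|\varphi_0\|_{L^2}^2 .
\]
For small $t>0$ we have $\alpha t(\gamma-\beta t)>\beta^2t^2$, so the right-hand
side is a positive definite form in $(|c|,\|\varphi_0\|_{L^2})$. Hence
$\lambda(D,g_t)>0$, which again contradicts Theorem~\ref{principle}.
\end{proof}

\section{Obstructions from incompressible hypersurfaces}\label{sec:obstruction}

Given a map $\xi\colon B\to\BO$, a \emph{$\xi$-manifold} is a manifold together
with a lift to $B$ of the classifying map of its stable tangent bundle. As usual,
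$\xi$-bordism is an equivalence relation on closed $\xi$-manifolds. The surgery
theorem of Gromov--Lawson and Schoen--Yau \cite{GL,SY} has the following
well-known consequence. It is \cite[Theorem~1.5]{EF}, applied to the homotopy
pullback of $\xi$ along $\BO(n)\to\BO$.

\begin{thm}[Bordism theorem]\label{bordism}
Let $Y$ and $\Sigma$ be $\xi$-bordant closed $\xi$-manifolds of dimension
$n-1\ge5$. Suppose that $Y\to B$ is bijective on $\pi_0$ and $\pi_1$ and
surjective on $\pi_2$. If $\Sigma$ carries a psc metric, then so does $Y$.
\end{thm}

\begin{prop}\label{topology}
For $Y\subset M$ as in Theorem~\ref{main}, the connected covering $\hat M\to M$
with $\pi_1\hat M=\pi_1Y$ has an obstructed cut.
\end{prop}

\begin{proof}
Lift $Y$ to a hypersurface $\iota\colon Y\hookrightarrow\hat M$, so that $\iota$
is an isomorphism on $\pi_1$. Every loop in $\hat M$ can be homotoped into $Y$
and then, by two-sidedness, off $Y$. So no loop crosses $Y$ transversally exactly
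once. Therefore $Y$ separates $\hat M$ and is the boundary of a cut $\Omega_0$.

Let $w\colon\pi_2\hat M\to\pi_2\BO=\Z/2$ be induced by the stable tangent bundle.
It is given by evaluating $w_2$, so by the Hurewicz theorem it vanishes exactly
when $M$ is almost spin. Since $T\hat M|_Y=TY\oplus\R$, likewise $w\circ\iota_*$
vanishes exactly when $Y$ is almost spin. Thus $w=0$ in case (a), and
$w\circ\iota_*$ is onto in case (b). In both cases
\[
  \pi_2\hat M=\iota_*\pi_2Y+\ker w .
\]
Form $B$ by attaching $3$-cells to $\hat M$ along generators of $\ker w$. The map
$\hat M\to\BO$ extends to $\xi\colon B\to\BO$, making $\hat M$ a $\xi$-manifold,
and $Y\to B$ is bijective on $\pi_0$ and $\pi_1$ and surjective on $\pi_2$.

Let $\Omega$ be a cut equivalent to $\Omega_0$. Choose a domain $K$ whose interior
contains $Y$, $\partial\Omega$ and the symmetric difference
$\Omega\triangle\Omega_0$. Then $\Omega\cap K$ and $\Omega_0\cap K$ are
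$\xi$-bordisms from the same $\xi$-manifold
$\Omega\cap\partial K=\Omega_0\cap\partial K$ to $\partial\Omega$ and to $Y$,
respectively. So $\partial\Omega$ is $\xi$-bordant to $Y$, and by
Theorem~\ref{bordism} it carries no psc metric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{topology} and Corollary~\ref{flat}, the lift of $g$ to
$\hat M$ is Ricci flat. As $\hat M$ is complete and has at least two ends, it
contains a line. A complete manifold with $\Ric\ge0$ that contains a line is a
Riemannian product $N\times\R$ \cite{CG}. Here $N$ is connected and Ricci flat. It
is compact, because otherwise $N\times\R$ would have only one end.
\end{proof}

\section{Proof of the spectral separation principle}\label{sec:proof}

Let $(M,g)$, $\Omega_0$ and $D$ be as in Theorem~\ref{principle}. Fix a compact
neighborhood $C$ of $\partial\Omega_0$ in the interior of $D$, and a smooth
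function $\sigma$ on $M$ that equals $-1$ on $\Omega_0\setminus C$ and $+1$ on
$M\setminus(\Omega_0\cup C)$. Since $g$ is complete, smoothing a small multiple of
a distance function \cite[Proposition~2.1]{GW} gives a smooth proper function
$r\colon M\to[0,\infty)$ with $|dr|<\frac12$. For a regular value $L>\max_Cr$ of
$r$, we set
\[
  h=\frac{\sigma}{L-r}\qquad\text{on }\{r<L\}.
\]
Outside $C$ we have $|dh|=|dr|\,h^2$ and $h\ne0$, so
\begin{equation}\label{outside}
  h^2-2|dh|>0\qquad\text{on }\{r<L\}\setminus C.
\end{equation}

Let $f$ be any smooth function on a neighborhood of $\{r\le L\}$. For
$\max_Cr<b<L$, let $\mathcal C_b$ be the class of sets of finite perimeter that
agree with $\Omega_0$ outside $\{r\le b\}$. On $\mathcal C_b$ we consider
\[
  \A(\Omega)=\int_{\partial^*\Omega}e^f+\int_{\Omega\cap\{r\le b\}}h\,e^f,
\]
where $\partial^*$ denotes the reduced boundary. The existence of a minimizer
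follows from the usual barrier argument, compare \cite[Proposition~12]{CL}, which
we include. We use the following regularity theorem
(\cite{Mor}, \cite[Theorem~2.2]{ZZ}): in a Riemannian manifold of dimension at
most $7$, a set that locally minimizes perimeter plus the volume integral of a
smooth function has smooth embedded boundary.

\begin{lem}\label{exist}
For $b$ close to $L$, the minimum of $\A$ on $\mathcal C_b$ is attained by a cut
$\Omega$ with $\partial\Omega\subset\{r<b\}$.
\end{lem}

\begin{proof}
The vector field $V=e^f\nabla r/|\nabla r|$ is smooth near the compact set
$\{r=L\}$, while $|h|\to\infty$ as $r\to L$. So there is $a\in(\max_Cr,L)$ such
that $|\Div V|<|h|e^f$ on $\{a\le r<L\}$. Let $b\in(a,L)$. By compactness and
lower semicontinuity for sets of finite perimeter, $\A$ has a minimizer
$\Omega\in\mathcal C_b$.

For $c\in(a,b)$, let $\Omega_c\in\mathcal C_b$ agree with $\Omega$ on $\{r\le c\}$
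and with $\Omega_0$ on $\{r>c\}$. Put
$G=(\Omega\triangle\Omega_0)\cap\{r>c\}$ and
$\Gamma=(\Omega\triangle\Omega_0)\cap\{r=c\}$. On $G$, the function $h$ is
negative inside $\Omega_0$ and positive outside. For almost every $c$, minimality
and the divergence theorem on $G$ therefore give
\[
  0\ge\A(\Omega)-\A(\Omega_c)
  =\int_{\partial^*\Omega\cap\{r>c\}}e^f-\int_\Gamma e^f+\int_G|h|e^f
  \ge\int_G\bigl(\Div V+|h|e^f\bigr).
\]
The last integrand is positive, so $G$ is a null set. Thus $\Omega$ agrees with
$\Omega_0$ on $\{r>c\}$, and it minimizes $\A$ without constraint in $\{r<b\}$.
The first term of $\A$ is the perimeter for the metric $e^{2f/(n-1)}g$, so the
regularity theorem applies. After a change on a null set, $\Omega$ is a cut.
\end{proof}

We write $S_f=\scal_g-2\Delta f-|\nabla f|^2$ for the weighted scalar curvature.

\begin{prop}\label{stable}
Let $\Omega$ be as in Lemma~\ref{exist}. If $S_f+h^2-2|dh|>0$ on $\{r<L\}$, then
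$\Sigma=\partial\Omega$ carries a psc metric.
\end{prop}

\begin{proof}
Let $\nu$ be the outward unit normal, $A$ the second fundamental form and
$H=\Div_\Sigma\nu$. For a normal variation with speed $\varphi\in C^\infty(\Sigma)$,
the first variation of $\A$ is $\int_\Sigma(H+\partial_\nu f+h)\varphi\,e^f$.
Hence $H+\partial_\nu f=-h$. The variation of $H+\partial_\nu f+h$ is
\[
  -\Delta_\Sigma\varphi-\langle\nabla_\Sigma f,\nabla_\Sigma\varphi\rangle-P\varphi,
  \qquad
  P=|A|^2+\Ric(\nu,\nu)-\nabla^2f(\nu,\nu)-\partial_\nu h,
\]
so minimality yields
$\int_\Sigma|\nabla_\Sigma\varphi|^2e^f\ge\int_\Sigma P\varphi^2e^f$.
Let $S_f^\Sigma=\scal_\Sigma-2\Delta_\Sigma f-|\nabla_\Sigma f|^2$. The identities
\[
  2\Ric(\nu,\nu)=\scal_g-\scal_\Sigma+H^2-|A|^2,\qquad
  \nabla^2f(\nu,\nu)=\Delta f-\Delta_\Sigma f-H\partial_\nu f
\]
show that
\[
  2P=S_f-S_f^\Sigma+(H+\partial_\nu f)^2+|A|^2-2\partial_\nu h
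  \ge\bigl(S_f+h^2-2|dh|\bigr)-S_f^\Sigma>-S_f^\Sigma .
\]
Given $0\ne\psi\in C^\infty(\Sigma)$, put $\varphi=e^{-f/2}\psi$. Integrating by
parts, we obtain
\[
  \int_\Sigma\bigl(4|\nabla_\Sigma\psi|^2+\scal_\Sigma\psi^2\bigr)
  =\int_\Sigma\bigl(4|\nabla_\Sigma\varphi|^2+S_f^\Sigma\varphi^2\bigr)e^f
  \ge\int_\Sigma\bigl(2P+S_f^\Sigma\bigr)\varphi^2e^f>0 .
\]
Consequently the conformal Laplacian
$-4\frac{n-2}{n-3}\Delta_\Sigma+\scal_\Sigma$ is positive. As in \cite{SY}, if
$u>0$ is its first eigenfunction on a component of $\Sigma$, then
$u^{4/(n-3)}g|_\Sigma$ is a psc metric on that component.
\end{proof}

It remains to choose first $L$ and then $f$.

\begin{proof}[Proof of Theorem~\ref{principle}]
Let $\lambda=\lambda(D,g)>0$. As $L\to\infty$, the differential $dh$ tends to zero
uniformly on $C$. By Sard's theorem we can fix a regular value $L>\max_Cr$ with
\begin{equation}\label{inside}
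  2|dh|<\lambda\qquad\text{on }C.
\end{equation}
Choose a domain $X$ whose interior contains $D\cup\{r\le L\}$, and a smooth
function $0\le\eta\le1$ that is supported in $D$ and equals $1$ on $C$. Since
$\scal_g\ge0$ outside $D$, every $\varphi\in C^\infty(X)$ satisfies
\[
  \int_X\bigl(4|\nabla\varphi|^2+\scal_g\,\varphi^2\bigr)
  \ge\lambda\int_D\varphi^2\ge\lambda\int_X\eta\,\varphi^2 .
\]
So the lowest Neumann eigenvalue of $-4\Delta+\scal_g-\lambda\eta$ on $X$ is
nonnegative. Let $v>0$ be a corresponding eigenfunction and set $f=2\log v$. Then
\[
  S_f=\scal_g-4\frac{\Delta v}{v}\ge\lambda\eta .
\]
It follows that $S_f+h^2-2|dh|>0$ on $\{r<L\}$: on $C$ by \eqref{inside}, and
elsewhere by \eqref{outside}. Lemma~\ref{exist} and Proposition~\ref{stable} now
provide a cut equivalent to $\Omega_0$ whose boundary carries a psc metric.
\end{proof}

\end{document}
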